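\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{que}[thm]{Question}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\cO}{\mathcal O}
\newcommand{\Crit}{\operatorname{Crit}}
\newcommand{\db}{\bar\partial}

\begin{document}
\title{Pseudoholomorphic hyperpencils and projectivity of almost complex manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen and Zhang proved that an almost complex $2n$-manifold carrying a line bundle of Iitaka dimension $n$ is integrable. We show that for $n\ge 3$, Iitaka dimension $n-1$ already forces projectivity up to homeomorphism, provided it is realized by $n$ sections in general position. In dimension six the manifold is diffeomorphic to a projective threefold, and the almost complex structure is homotopic to the projective one. In dimension four the statement fails, because of Donaldson's Lefschetz pencils.

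The proof makes the classifying map of a family of curves holomorphic by the Daskalopoulos--Mese rigidity theorem, and then recovers the singular fibers by a base point free theorem. The appendix constructs holomorphic charts at critical points of pseudoholomorphic maps.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Sections of a line bundle map a compact complex manifold rationally to projective space, and the more independent sections there are, the closer the manifold is to being algebraic. Chen and Zhang \cite{CZ1,CZ2} brought this point of view to almost complex geometry. Let $(X,J)$ be an almost complex $2n$-manifold and $L$ a complex line bundle with a pseudoholomorphic structure. Off their common zeros, pseudoholomorphic sections of the powers of $L$ define pseudoholomorphic maps to standard projective spaces. The Iitaka dimension of $L$ is the largest complex dimension of an image.

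By \cite[Theorem 1.3]{CZ2}, Iitaka dimension $n$ implies that $J$ is integrable, while every smaller value occurs for non-integrable structures. In \cite[Section 5.4]{CZ2} the authors ask what can be said about $X$ when the Iitaka dimension is large.

The first case to consider is $n-1$. For $n=2$ this value imposes very little. Every integral symplectic $4$-manifold has a Lefschetz pencil \cite{Do}, and the pencil is given by two pseudoholomorphic sections for a suitable $J$. In higher dimensions, Auroux \cite{Au} and Gompf \cite{Go} studied the analogous maps to $\C P^{n-1}$, which Gompf called hyperpencils, as a way to describe arbitrary symplectic manifolds. Their maps are not required to be pseudoholomorphic for the standard structure of the target. We will see that for $n\ge3$ this one requirement singles out the projective manifolds.

\begin{defn}\label{def}
Pseudoholomorphic sections $s_0,\dots,s_{n-1}$ of $L$ form a \emph{pseudoholomorphic hyperpencil} $f=[s_0:\dots:s_{n-1}]$ if the following hold.
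\begin{enumerate}
\item[(H1)] Their common zero set $B$ is nonempty and is cut out transversally.
\item[(H2)] Each fiber of $f$ has finitely many critical points, and each irreducible component of its closure contains at least two points of $B$.
\end{enumerate}
The hyperpencil is \emph{transverse} if, at every critical point, $df$ has complex corank one and is transverse to the locus of complex linear maps of corank one.
\end{defn}

An irreducible component here is the closure of a connected component of the regular part of the fiber. The number of base points on it is the degree of $L$ on it. So the second half of (H2) is automatic if $c_1(L)$ is twice an integral class that is positive on $J$-holomorphic curves. On a projective manifold, $n$ general sections of a high power of an ample bundle form a hyperpencil. It is transverse when $n\le5$, since corank two occurs in complex codimension six.

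Our first result is the following.

\begin{thm}\label{main1}
Let $(X,J)$ be an almost complex $2n$-manifold, $n\ge3$, with a transverse pseudoholomorphic hyperpencil. Then $X$ is homeomorphic to a smooth projective variety, by a homeomorphism taking $c_1(L)$ to an ample class. If $n=3$, then $X$ is diffeomorphic to this variety and $J$ is homotopic to its complex structure.
\end{thm}

Thus an almost complex structure on a $6$-manifold is homotopic to a projective one if and only if it is homotopic to one with a transverse pseudoholomorphic hyperpencil. The structure $J$ itself need not be integrable; see Section \ref{sharp}.

For large $n$ one has to allow worse singularities. We call a pseudoholomorphic hyperpencil \emph{Lefschetz} if it also satisfies the following.
\begin{enumerate}
\item[(H3)] Each critical point has an oriented smooth chart, with values in $\C^n$, in which $f$ is holomorphic.
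\item[(H4)] The fibers over a general line have at worst nodes.
\end{enumerate}
In the appendix we prove that transverse hyperpencils are Lefschetz, and that (H3) always holds when $J$ is real analytic. General algebraic hyperpencils of high degree are Lefschetz in every dimension.

\begin{thm}\label{main2}
Let $f$ be a Lefschetz pseudoholomorphic hyperpencil on an almost complex $2n$-manifold $X$, $n\ge3$. Then there are a normal projective variety $X^a$ with klt singularities, an ample line bundle $L^a$, a map $f^a$ defined by $n$ sections of $L^a$, and a homeomorphism $h:X\to X^a$, such that
$$f^a\circ h=f,\qquad h^*c_1(L^a)=c_1(L).$$
The variety $X^a$ is smooth at $h(x)$ whenever $x\in B$ or $df_x$ has corank at most one.
\end{thm}

\begin{cor}\label{cor}
Under the hypotheses of Theorem \ref{main2}, the cohomology of $X$ has a Hodge decomposition, $c_1(L)$ satisfies the hard Lefschetz theorem, and $\pi_1(X)$ is the fundamental group of a smooth projective variety.
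\end{cor}

We do not prove that $X^a$ is smooth at points of higher corank. We also do not prove (H3) for a non-transverse hyperpencil when $J$ is merely smooth.

The closest earlier result is the holomorphic rigidity theorem of Daskalopoulos and Mese \cite{DM}, which builds on Siu's method \cite{Si} and is our main analytic input. It concerns equivariant maps to Teichm\"uller space, and assumes large monodromy, finite energy and a rank condition. We show that a hyperpencil satisfies all three. The monodromy is treated by an argument of Smith \cite{Sm}. The rank is detected by a cohomology class, as in \cite{Si}. Here that class is the cotangent line at a base point, whose square is nonzero exactly when $n\ge3$.

This makes the smooth fibers algebraic, but says nothing about the singular fibers, and the stable reduction of the new family is far from homeomorphic to $X$. The second half of the proof constructs a continuous map from the stable reduction onto a blow-up of $X$, and shows that it is an algebraic contraction. For comparison, in dimension four algebraicity is known only for special fibrations, such as those of genus two treated by Siebert and Tian \cite{ST}.

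Section \ref{s2} sets up the monodromy and the stable models. Section \ref{s3} produces the holomorphic family, and Section \ref{s4} constructs the contraction. The theorems are proved in Section \ref{s5}, and Section \ref{s6} contains examples and questions.

Throughout, $X$ is closed, connected and smooth. Cohomology has rational coefficients unless others are indicated.

\section{Hyperpencils and their stable models}\label{s2}
In Sections \ref{s2}--\ref{s4} we fix a Lefschetz hyperpencil with $n\ge3$. We use only (H1)--(H4), and $J$ plays no further role.

Put $Y=\C P^{n-1}$ and $k=|B|\ge2$. By (H1), the sections give an oriented chart at each base point in which $f$ is the projectivization map. Blowing up in these charts gives a proper map $f:\tilde X\to Y$ with $k$ disjoint sections $\Sigma_b$, each with normal bundle $\cO(-1)$. We write $\Sigma=\bigcup_b\Sigma_b$ and $X_y=f^{-1}(y)$, and denote the critical set by $\Crit$.

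\subsection{Local complex models}
\begin{lem}\label{model}
Every $y\in Y$ has a neighborhood $V$ such that $f^{-1}(V)$ carries a complex structure, compatible with its smooth structure and orientation, for which $f$ and the sections $\Sigma_b$ are holomorphic.
\end{lem}
\begin{proof}
Take disjoint Milnor balls around the critical points of $X_y$, in the charts of (H3). Each circle in which $X_y$ meets the boundary of a ball lies in an annulus of $X_y$. This annulus is a Stein submanifold of the chart, so a neighborhood of it retracts holomorphically onto it. Together with $f$, the retraction identifies a neighborhood of the circle holomorphically with a product of an annulus and $V$.

Extend these product structures smoothly over the rest of $X_y$, keeping the $\Sigma_b$ horizontal. Extend the complex structure of the annuli over the rest of $X_y$, and use the product complex structure there.
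\end{proof}

Fix a finite cover of $Y$ by small convex balls $V_\alpha$, with local models $X_\alpha\to V_\alpha$ that extend over larger balls.

In these models the fibers are reduced curves, and $\Crit$ is a determinantal analytic set, finite over $Y$. Since the general fiber is smooth, $\Crit$ has pure dimension $n-2$. Hence $\Delta=f(\Crit)$ is an analytic hypersurface, which is algebraic by Chow's theorem. For $V\subset Y$ we write $V^\circ=V\setminus\Delta$.

The manifold $f^{-1}(Y^\circ)$ is connected, and every component of a fiber meets one of the sections. So the fibers are connected. Let $g$ be the genus of a smooth fiber, and let
$$\rho:\pi_1(Y^\circ)\to\operatorname{Mod}_{g,k}$$
be the monodromy in the pure mapping class group with $k$ marked points.

\subsection{The monodromy}
The next proof adapts Smith's argument \cite{Sm} that the vanishing cycles of a Lefschetz fibration fill the fiber.

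\begin{lem}\label{large}
We have $3g-3+k>0$. The image of $\rho$ contains two independent pseudo-Anosov elements.
\end{lem}
\begin{proof}
Over a general line, $f$ is a Lefschetz fibration with $k$ sections of square $-1$. Let $S$ be a smooth fiber with a disc removed around each base point. The vanishing cycles $c_i$ satisfy
\begin{equation}\label{rel}
\tau_{c_1}\cdots\tau_{c_m}=\tau_{\partial_1}\cdots\tau_{\partial_k}\quad\text{in }\operatorname{Mod}(S),
\end{equation}
where all twists are right-handed. The right side is nontrivial, so $m\ge1$. By (H2), no $c_i$ is trivial or boundary parallel. In particular $3g-3+k>0$.

The monodromy around each singular fiber is a right-handed multitwist. Suppose that the image of $\rho$ preserves an essential multicurve, and let $a$ be one of its components. A power of each of these multitwists fixes $a$, so $a$ has zero geometric intersection with every $c_i$.

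Cut $S$ along $a$, creating boundary circles $a_+$ and $a_-$. By \cite[Theorem 3.18]{FM}, in the cut surface \eqref{rel} becomes
$$\tau_{c_1}\cdots\tau_{c_m}=\tau_{\partial_1}\cdots\tau_{\partial_k}\,\tau_{a_+}^{e}\tau_{a_-}^{-e}$$
for an integer $e$. After relabeling, $e\le0$. Consider an essential arc with both ends on $a_+$. The right side moves it weakly to the left, and strictly so if $e<0$. The left side moves it weakly to the right, and strictly so unless it misses every $c_i$. Therefore $e=0$, and the arc misses every $c_i$.

The same now applies to $a_-$. A curve that misses all these arcs is trivial or parallel to some $\partial_j$, which is a contradiction.

So the image of $\rho$ is irreducible. It contains a nontrivial multitwist, so it is neither finite nor virtually generated by a pseudo-Anosov element. The classification of subgroups in \cite{MP} completes the proof.
\end{proof}

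\subsection{Stable models}
Let $\cT$ be the Teichm\"uller space of genus $g$ with $k$ marked points. By a \emph{section} over $V^\circ$ we mean a section of the flat $\cT$-bundle associated with $\rho$. It assigns to each $y$ a point in the Teichm\"uller space of $(X_y,\Sigma\cap X_y)$.

The local model $X_\alpha$ gives a holomorphic section $u_\alpha$ over $V_\alpha^\circ$. A Riemannian metric on $\tilde X$ also gives a section, through the conformal structures it induces on the fibers. Any two metrics are uniformly equivalent on compact sets. So all these sections are at bounded Teichm\"uller distance from each other.

Let $G$ be the image of the monodromy on $H_1(X_y;\Z/3)$. Compactify the corresponding Galois cover of $Y^\circ$ equivariantly to a morphism $\mu:\hat Y\to Y$, with $\hat Y$ smooth and projective and $D=\mu^{-1}(\Delta)$ a simple normal crossing divisor. Write $\hat V=\mu^{-1}(V)$.

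We use stable reduction in the following standard form. A holomorphic section $v$ over $V^\circ$ defines a holomorphic family of pointed curves, and its pullback extends to a $G$-equivariant family of stable pointed curves
$$\pi:\cC\to\hat V,$$
with marked sections $\sigma_b$. Indeed, the level three moduli space has a projective compactification carrying a stable family \cite[2.24]{dJ}. It is hyperbolically embedded in this compactification, so the classifying map extends across $D$ \cite[Chapter 6]{Ko}. If $V=Y$, then $\cC$ is projective.

Near a node, with vanishing cycle $c$, the space $\cC$ has the form
\begin{equation}\label{node}
w_1w_2=\textstyle\prod_i z_i^{m_{c,i}},
\end{equation}
where the $z_i=0$ are the branches of $D$. The monodromy around $z_i=0$ is $\prod_c\tau_c^{m_{c,i}}$. Hence the curves $c$ and the exponents $m_{c,i}$ depend only on $\rho$, and not on $v$.

\begin{lem}\label{qc}
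Two holomorphic sections over $V^\circ$ are at bounded Teichm\"uller distance over each compact subset of $V$.
\end{lem}
\begin{proof}
Work near a point of $\hat V$, in plumbing coordinates \cite{HK}. The two limiting stable curves are obtained by pinching the same multicurve. So there is a quasiconformal map between them, in the class given by the markings, which is conformal near the nodes.

By \eqref{node}, corresponding plumbing parameters $t_c,t'_c$ have the same monomial part. Thus $\log(t_c/t_c')$ is bounded and single valued, and the quasiconformal map extends over the plumbing annuli with bounded dilatation. The resulting isotopy class differs from the required one by a fixed multitwist, which we remove by changing the branches of the logarithms.
\end{proof}

Let $\cC^m\subset\cC$ consist of the smooth points of those fiber components which contain a marked point. This set is Zariski open. We write $T=\cC\setminus\cC^m$, and call the unmarked components of a fiber \emph{tails}.

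\begin{prop}\label{collapse}
Let $v$ be a holomorphic section over $V^\circ$, with stable model $\cC$. There is a continuous $G$-invariant map $p:\cC\to f^{-1}(V)$ over $V$ with the following properties.
\begin{enumerate}
\item $p^{-1}(\Crit)=T$ and $p^{-1}(\Sigma_b)=\sigma_b$.
\item For each $\hat y\in\hat V$, the map $p$ is an orientation preserving homeomorphism from $\cC^m_{\hat y}$ onto $X_{\mu(\hat y)}\setminus\Crit$.
\item Off the marked points this homeomorphism is a diffeomorphism. It is determined by its isotopy class and the conformal structures on the two sides. Its derivative along the fibers is continuous on $\cC^m\setminus\bigcup_b\sigma_b$.
\end{enumerate}
For $v=u_\alpha$, we can take $p$ to be a holomorphic map $p_\alpha:\cC_\alpha\to X_\alpha$.
\end{prop}
\begin{proof}
Choose a Riemannian metric on $f^{-1}(V)$. Give the smooth fibers on both sides, punctured at the marked points, their complete hyperbolic metrics. Over $V^\circ$, define $p$ on each fiber as the Douady--Earle representative \cite{DE} of the isotopy class given by $v$. By Lemma \ref{qc}, these maps are uniformly bi-Lipschitz over compact subsets of $V$.

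Fix $\hat y\in\hat V$ with image $y$, and fix $b\in B$. Let $A'\subset\cC_{\hat y}$ and $A\subset X_y$ be the components through $b$, with their singular and marked points removed. Comparison with a local model shows that $A$ has finite conformal type. It is hyperbolic by (H2) and Lemma \ref{large}.

Compact subsets of $A'$ and $A$ embed in the nearby smooth fibers, canonically up to isotopy. A circle around an end of $A$ is essential in the nearby punctured fiber. This is because the Milnor fiber of a singular point is connected and is not a disc, and every component of $X_y$ contains base points. These circles lie in annuli whose moduli tend to infinity. Therefore, just as for the nodal degeneration on the other side, the nearby hyperbolic metrics converge smoothly on compact sets to the complete hyperbolic metric of $A$.

Let $\hat y_i\to\hat y$ with $\hat y_i\notin D$. Choose base points on a short horocycle of fixed length around the cusp $b$. By the bi-Lipschitz bound, their images stay in a compact part of the cusp $b$ of $A$. So a subsequence of the maps $p_{\hat y_i}$ converges to a bi-Lipschitz homeomorphism $A'\to A$.

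The Douady--Earle extension depends continuously, with all derivatives, on its boundary values. Hence the limit is the Douady--Earle representative of its isotopy class. For $\hat y'\notin D$ close to $\hat y$, this class can be read off from $p_{\hat y'}$ on compact cores, so it is locally constant in $\hat y'$. The complement of $D$ in a small neighborhood of $\hat y$ is connected. Thus the limit does not depend on the sequence.

Letting $b$ vary, we obtain $p$ on $\cC^m_{\hat y}$ off the marked points. It is onto the corresponding part of $X_y$ by (H2).

Now remove large compact cores of all the $A'$ and $A$ from the nearby fibers. The map $p$ matches the remaining connected pieces according to their boundary circles. Each remaining piece in $\tilde X$ lies in a small neighborhood of a single base point or critical point. So $p$ has a limit at every point of $\cC$, and the extension is continuous and satisfies (1)--(3).

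For $v=u_\alpha$, use a Hermitian metric on $X_\alpha$. Then $p$ is the tautological holomorphic map over $V_\alpha^\circ$. Since $\cC_\alpha$ is normal, its continuous extension is holomorphic.
\end{proof}

\section{A holomorphic classifying map}\label{s3}
The goal of this section is the following.

\begin{prop}\label{hol}
There is a holomorphic section $u$ over $Y^\circ$.
\end{prop}

In this section $\cT$ carries the Weil--Petersson metric. We rely on \cite[Theorem 1.2 and Corollary 1.3]{DM}.

\begin{thm}[Daskalopoulos--Mese]\label{DM}
Let $N$ be a complete K\"ahler manifold with finite volume and finitely generated fundamental group, and let $3g-3+k>0$. Suppose that the image of $\rho:\pi_1(N)\to\operatorname{Mod}_{g,k}$ contains two independent pseudo-Anosov elements, and that there is a $\rho$-equivariant map $\tilde N\to\cT$ of finite energy. Then there is a $\rho$-equivariant pluriharmonic map $u:\tilde N\to\cT$ of finite energy. If $u$ has real rank at least three somewhere, it is holomorphic or antiholomorphic.
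\end{thm}

We also use the following standard facts; see \cite{Wo}.
\begin{itemize}
\item The Weil--Petersson metric is K\"ahler, negatively curved and geodesically convex.
\item It is bounded above by a multiple of the Teichm\"uller metric, and holomorphic maps from the Poincar\'e disc do not increase the Teichm\"uller metric.
\item By Masur's expansion, it dominates every smooth metric on the orbifold $\overline{\mathcal M}_{g,k}$.
\end{itemize}

Give $\hat Y\setminus D$ a $G$-invariant K\"ahler metric of Poincar\'e type along $D$. It descends to a complete metric of finite volume on $Y^\circ$. The words \emph{bounded} and \emph{Lipschitz} refer to this metric. Smooth forms on $\hat Y$ are bounded.

\subsection{The pluriharmonic section}
Every unit tangent vector over $V_\alpha^\circ$ is tangent to a holomorphic disc that avoids $\Delta$, lies in the domain of $u_\alpha$, and has derivative bounded below by a fixed constant. This is clear in the charts $(\D^*)^a\times\D^b$ of $\hat Y\setminus D$. Hence each $u_\alpha$ is Lipschitz.

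The $u_\alpha$ are at bounded distance from each other. Patch them by repeated geodesic interpolation, using cutoff functions on $Y$. By convexity of the distance, the resulting global section is Lipschitz, and so has finite energy. Lemma \ref{large} and Theorem \ref{DM} now give a pluriharmonic section $u$ of finite energy.

\begin{lem}\label{lip}
The section $u$ is at bounded distance from each $u_\alpha$, and is Lipschitz.
\end{lem}
\begin{proof}
Both $u$ and $u_\alpha$ are harmonic on holomorphic discs, and the distance function on $\cT\times\cT$ is convex. So $\delta=d(u,u_\alpha)$ is plurisubharmonic off $\Delta$. It is nonnegative and has finite Dirichlet integral.

Near a general point of $\Delta$, take coordinates $(z,w)$ with $\Delta=\{z=0\}$. For almost every $w$, the function $\delta(\cdot,w)$ has finite Dirichlet integral on the punctured disc. Its average over $|z|=r$ is a convex function of $\log r$ with square integrable derivative, so it stays bounded as $r\to0$. By the sub-mean value inequality, $\delta(\cdot,w)$ is bounded. The maximum principle then gives
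$$\delta(z,w)\le\max_{|z'|=r_0}\delta(z',w)\qquad(0<|z|\le r_0).$$
By continuity, this holds for every $w$.

Thus $\delta$ extends as a plurisubharmonic function outside an analytic set of codimension two, and therefore extends everywhere. In particular it is locally bounded on the larger ball containing $V_\alpha$.

On each of the discs used above, $u$ is therefore a harmonic map which sends the half disc to a set of uniformly bounded diameter. The interior gradient estimate for nonpositively curved targets \cite[Theorem 2.4.6]{KoS} bounds $du$.
\end{proof}

\subsection{The rank}
Fix $b\in B$. Choose a smooth Hermitian metric on the line bundle over $\overline{\mathcal M}_{g,k}$ whose fiber is the cotangent line at the marked point $b$. Its Chern form $\theta$ lifts to a bounded form on $\cT$.

Let $v_0,v_1$ be smooth Lipschitz sections at bounded distance. The geodesic homotopy between them has bounded derivatives, so
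\begin{equation}\label{trans}
v_1^*\theta-v_0^*\theta=d(\text{a bounded form}).
\end{equation}

\begin{lem}\label{rank}
Let $\omega$ be the Fubini--Study form of degree one on $Y$. Then
$$\int_{Y^\circ}(u^*\theta)^2\wedge\omega^{n-3}=1 .$$
\end{lem}
\begin{proof}
By Proposition \ref{collapse}, the cotangent line along $\sigma_b$ in $\cC_\alpha$ is the pullback of the conormal bundle of $\Sigma_b$ in $X_\alpha$. A holomorphic frame of the latter has smooth positive norm on $\hat V_\alpha$. So $u_\alpha^*\theta$ has a bounded primitive on $V_\alpha^\circ$. By \eqref{trans} and Lemma \ref{lip},
$$u^*\theta=d\beta_\alpha\quad\text{on }V_\alpha^\circ,\qquad\beta_\alpha\text{ bounded}.$$

The first homology of $(V_\alpha\cap V_\gamma)^\circ$ is generated by meridians of $\Delta$, and these have arbitrarily short representatives. Hence the bounded closed form $\beta_\alpha-\beta_\gamma$ has no periods, and equals $d\phi_{\alpha\gamma}$. The function $\phi_{\alpha\gamma}$ grows at most like $\sum_i\log|\log|z_i||$ along $D$, so it is integrable over compact subsets of $V_\alpha\cap V_\gamma$.

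The \v Cech coboundary of $\phi$ is constant on each triple intersection. Choose smooth functions $\phi^0_{\alpha\gamma}$ on $V_\alpha\cap V_\gamma$ with the same coboundary, and smooth forms $\beta_\alpha^0$ on $V_\alpha$ with $\beta^0_\alpha-\beta^0_\gamma=d\phi^0_{\alpha\gamma}$. The forms $d\beta_\alpha^0$ glue to a smooth closed form $\eta$ on $Y$. If $\{\chi_\gamma\}$ is a partition of unity, the forms
$$\beta_\alpha-\beta^0_\alpha-d\Big(\sum_\gamma\chi_\gamma\,(\phi_{\alpha\gamma}-\phi^0_{\alpha\gamma})\Big)$$
glue to an integrable form $\beta$ on $Y^\circ$, with $u^*\theta=\eta+d\beta$.

We now apply Stokes' theorem for integrable forms on complete manifolds \cite{Ga}, both on $Y^\circ$ and on $\ell^\circ$ for a general line $\ell$. It gives
$$\int_{Y^\circ}(u^*\theta)^2\wedge\omega^{n-3}=\int_Y\eta^2\wedge\omega^{n-3}=\Big(\int_\ell\eta\Big)^2=\Big(\int_{\ell^\circ}u^*\theta\Big)^2 .$$

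Choose smoothly varying conformal structures on the fibers over $\ell$ that agree with a local model near each singular fiber. They define a Lipschitz section $u_\ell$ at bounded distance from $u$. By \eqref{trans}, the last integral equals $\int_{\ell^\circ} u_\ell^*\theta$. This is the degree of the conormal bundle of $\Sigma_b$ over $\ell$, which is one.
\end{proof}

\begin{proof}[Proof of Proposition \ref{hol}]
By Lemma \ref{rank}, $u$ has rank at least four somewhere. So it is holomorphic or antiholomorphic. In the second case, stable reduction with respect to the conjugate coordinate would show that a power of the monodromy around $\Delta$ is a left-handed multitwist. But this monodromy is a nontrivial right-handed multitwist.
\end{proof}

\section{Recovering the singular fibers}\label{s4}
Let $\pi:\cC\to\hat Y$ be the stable model of $u$, and let $p:\cC\to\tilde X$ be the map of Proposition \ref{collapse}. By \eqref{node}, $\cC$ is a normal projective variety with Gorenstein toric singularities, so it is klt. In this section we show that the fibers of $p$ can be contracted algebraically.

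\subsection{The fibers of $p$}
\begin{lem}\label{curves}
The fibers of $p$ are algebraic. Let $\Gamma\subset\cC$ be an irreducible curve lying over a point $y\in Y$. Then either $p(\Gamma)$ is a point, or $p_*[\Gamma]$ is a positive multiple of the class of a component of $X_y$.
\end{lem}
\begin{proof}
The part of $T$ over $y$ is algebraic, and $p$ maps it continuously to a finite set. This settles the fibers over critical points, and the curves contained in $T$.

Let $A$ be a component of $X_y$ with its critical and marked points removed. Let $F$ be a smooth connected projective variety with a morphism to $\mu^{-1}(y)$. In the pullback of $\cC$ to $F$, the surfaces $p^{-1}(A)$ all have the same topological type. So they form a holomorphic family of punctured curves, marked by $p$.

The resulting holomorphic map from $F$ to the Teichm\"uller space of $A$ is constant, because that space is a bounded domain. The family is therefore a product $F\times A'$. By Proposition \ref{collapse}(3), $p$ is the projection to $A'$ followed by one fixed orientation preserving homeomorphism $A'\to A$.

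Taking $F$ to be a resolution of a component of $\mu^{-1}(y)$ shows that the fibers of $p$ over $A$ are algebraic. The fibers over base points lie in the $\sigma_b$ and are clearly algebraic. For $\Gamma\not\subset T$, take $F$ to be the normalization of $\Gamma$. We obtain a holomorphic map from $F$ to the compactification of $A'$. It is either constant or of positive degree, which gives the two alternatives.
\end{proof}

\subsection{The canonical class}
The set $\Crit$ has real codimension four. So the Euler class of the vertical cotangent bundle of $f$ extends uniquely to a class $c\in H^2(\tilde X)$. On a local model it is the first Chern class of the relative dualizing sheaf. Put $\kappa=c+f^*c_1(K_Y)$, and let $K_{\hat Y/Y}$ be the Jacobian divisor of $\mu$.

\begin{lem}\label{can}
There is an effective $G$-invariant $\Q$-divisor $R$ on $\cC$, equal to $\pi^*K_{\hat Y/Y}$ on $\cC^m$, such that $K_{\cC}-R$ is $\Q$-Cartier with class $p^*\kappa$.
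\end{lem}
\begin{proof}
On $\cC^m$ the map $p$ is an oriented homeomorphism of fibers, so it preserves the vertical Euler class. Thus $c_1(K_{\cC/\hat Y})-p^*c$ vanishes on $\cC^m$. Let $W$ be the set of nodes of the fibers. On the smooth variety $\cC\setminus W$, this difference is therefore the class of a $\Q$-divisor $R'$ supported on $T$.

Let $O$ be a contractible neighborhood of a node, in the toric model \eqref{node}. The Gysin sequence of the toric divisors $E_j$ in $O\setminus W$ reads
$$0\to H^1(O\setminus W)\to H^1(\text{torus})\to\textstyle\bigoplus_j\Q E_j\to H^2(O\setminus W).$$
The middle arrow sends a character to its divisor, and is injective. This has two consequences. First, the class of $R'$ in $H^2(O\setminus W)$ comes from $O$ and so vanishes, which means that $R'$ is $\Q$-principal on $O$. Second, $H^1(O\setminus W)=0$ at every node, so $H^2(\cC)\to H^2(\cC\setminus W)$ is injective. Hence $K_{\cC/\hat Y}-R'$ is $\Q$-Cartier, with class $p^*c$.

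Restrict to a small disc transverse to $D$ at a general point. There $R'$ is supported on the tails $\Gamma$ of the central fiber. Since $p$ contracts them,
\begin{equation}\label{tails}
R'\cdot\Gamma=K_{\cC/\hat Y}\cdot\Gamma .
\end{equation}
The intersection form on the tails is negative definite, so these equations determine $R'$. They involve only the dual graph of the fiber, the genera of its components, and the exponents in \eqref{node}. Thus the coefficients of $R'$ depend only on $\rho$. In particular, $R'$ is $G$-invariant.

The same equations \eqref{tails} hold on $\cC_\alpha$ for the divisor $R'_\alpha=K_{\cC_\alpha/\hat Y}-p_\alpha^*K_{X_\alpha/V_\alpha}$, which is supported on the tails. So $R'$ and $R'_\alpha$ have the same coefficients. But $R'_\alpha+\pi^*K_{\hat Y/Y}$ is the Jacobian divisor of the holomorphic map $p_\alpha$ to the \emph{smooth} manifold $X_\alpha$, and is therefore effective. We may take $R=R'+\pi^*K_{\hat Y/Y}$.
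\end{proof}

Let $q:\cC\to Z_0=\cC/G$ be the quotient map. Define $R_0$ by $K_\cC-R=q^*(K_{Z_0}-R_0)$. Since $R\ge0$, the pair $(\cC,-R)$ is sub-klt, and so is $(Z_0,-R_0)$ by \cite[Proposition 5.20]{KM}.

Take a log resolution $r:Z\to Z_0$ which is an isomorphism over $Y^\circ$, and write
$$K_Z+\Theta=r^*(K_{Z_0}-R_0).$$
The coefficients of $\Theta$ are less than one. Denote the induced maps by $p:Z\to\tilde X$ and $e:Z\to Y$. The class of $K_Z+\Theta$ is $p^*\kappa$, and Lemma \ref{curves} holds for $Z$ as well.

\begin{lem}\label{exc}
Every component $E$ of $\Theta$ satisfies $p_*[E]=0$ in $H_{2n-2}(\tilde X)$.
\end{lem}
\begin{proof}
This is clear if $E$ is $r$-exceptional. It is also clear if $p(E)\subset\Crit$, or if $e(E)$ has codimension at least two, because then $p(E)$ has real dimension at most $2n-4$.

Otherwise $E$ comes from a divisor $E'\subset\cC$ that meets $\cC^m$ and lies over a component $D_0$ of $D$ not contracted by $\mu$. Let $I\subset G$ be the inertia group of $D_0$. The coefficient of $E'$ in $R$ is $|I|-1$. The map $p$ is $I$-invariant and is injective on each fiber of $\cC^m$, so $I$ fixes $E'$ pointwise. Thus $|I|-1$ is also the coefficient of $E'$ in the ramification divisor of $q$. So $E$ does not occur in $\Theta$.
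\end{proof}

\subsection{The contraction}
We need two results from birational geometry.

\begin{thm}[{\cite[Theorem B]{FKL}}]\label{FKL}
Let $Q$ be a nef and big Cartier divisor on a smooth projective $n$-fold $Z$, and let $E$ be an effective divisor with $Q^{n-1}\cdot E=0$. Then $H^0(Z,Q+E)=H^0(Z,Q)$.
\end{thm}

\begin{thm}[{\cite[Section 2]{Fu}}]\label{bpf}
Let $e:Z\to Y$ be a projective morphism with $Z$ smooth. Let $\Theta$ be a $\Q$-divisor with simple normal crossing support and coefficients less than one, and let $M$ be an $e$-nef Cartier divisor. Suppose that $aM-(K_Z+\Theta)$ is $e$-nef and $e$-big for some positive integer $a$, and that
$$e_*\cO_Z(\lceil-\Theta\rceil+jM)=e_*\cO_Z(jM)\quad\text{for all large }j.$$
Then $jM$ is $e$-generated for all large $j$.
\end{thm}

\begin{prop}\label{contr}
There are a normal projective variety $X'$ with klt singularities, a morphism $f':X'\to Y$, and a homeomorphism $h:\tilde X\to X'$ with $f'\circ h=f$, such that $\varphi=h\circ p:Z\to X'$ is a birational morphism.
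\end{prop}
\begin{proof}
A positive multiple $\nu\sum_b\sigma_b$ descends to a Cartier divisor on $Z_0$. Let $M$ be its pullback to $Z$; its class is $\nu p^*[\Sigma]$. Put $H=e^*\cO(\nu)$. The divisor $M+H$ is numerically trivial on the support of $M$, so it is nef. It is big because $(M+H)^n=\nu^nk$.

We check the hypotheses of Theorem \ref{bpf}. Let $A$ be a component of a fiber of $f$. In a local model, $\kappa\cdot A$ is the degree on $A$ of the dualizing sheaf of a reduced curve, so it is at least $-2$. These degrees add up to $2g-2$ over the at most $k$ components of the fiber. Hence $\kappa\cdot A$ is uniformly bounded above. On the other hand $\Sigma\cdot A\ge2$.

Lemma \ref{curves} now shows that $M$ is $e$-nef, and that $aM-(K_Z+\Theta)$ is $e$-nef and $e$-big for large $a$. It also shows that a curve in a fiber of $e$ has degree zero for $M$ exactly when $p$ contracts it.

For $i\ge j\ge1$, the divisor $Q=jM+iH$ is nef and big, and its class is pulled back by $p$. By Lemma \ref{exc}, $Q^{n-1}\cdot\lceil-\Theta\rceil=0$. Theorem \ref{FKL} gives
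$$H^0(Z,\lceil-\Theta\rceil+jM+iH)=H^0(Z,jM+iH).$$
Taking $i$ large yields the required equality of direct images.

So a multiple of $M$ defines a birational morphism $\varphi:Z\to X'$ onto a normal variety projective over $Y$. It contracts exactly the curves contracted by $p$.

The fibers of $p:Z\to\tilde X$ are connected. Indeed, $p$ is a homeomorphism over $Y^\circ$, the part of $Z$ over $Y^\circ$ is dense, and $f^{-1}(\Delta)$ does not locally disconnect $\tilde X$. So preimages of connected open sets are connected. The fibers of both $p$ and $\varphi$ are thus connected projective sets, and any two points in such a set are joined by a chain of curves. Hence $p$ and $\varphi$ have the same fibers. Both are quotient maps of compact Hausdorff spaces, and this gives $h$.

It remains to see that $X'$ is klt. Write $\Theta=\Theta_+-\Theta_-$ with $\Theta_\pm$ effective and without common components. Both are $\varphi$-exceptional by Lemma \ref{exc}, and $K_Z+\Theta_+$ is numerically equivalent to $\Theta_-$ over $X'$. Take a minimal model of the klt pair $(Z,\Theta_+)$ over $X'$ \cite{BCHM}. By the negativity lemma, $\Theta_-$ is contracted on it. Its log canonical divisor is then numerically trivial over $X'$, and descends to $X'$ by the base point free theorem. So $K_{X'}$ is $\Q$-Cartier and $X'$ is klt.
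\end{proof}

\section{Smoothness and the diffeomorphism type}\label{s5}
We first locate the smooth points of $X'$, and then finish the proofs of the results in the introduction.

\begin{lem}\label{smooth}
If $df_x$ has corank at most one, then $X'$ is smooth at $h(x)$. If $x$ is a regular point of $f$, then $f'$ is a submersion at $h(x)$.
\end{lem}
\begin{proof}
The fibers of $f'$ are curves, since they are homeomorphic to those of $f$. Let $x'$ be a general point of a component of a fiber. Choose a holomorphic function $w$ near $x'$ that restricts to a coordinate on the reduced fiber.

Near $x'$, the map $f'$ is topologically a product with a disc. The winding number of $w$ around the boundary of the disc is one on the central fiber, hence also on nearby fibers. So $(f',w)$ is a finite map of degree one from a normal space to a manifold, and is a local isomorphism. Thus $f'$ is a submersion at all but finitely many points of each fiber.

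Now suppose that $df_x$ has corank at most one. Choose a line $\ell\not\subset\Delta$ through $f(x)$ such that $f$ is transverse to $\ell$ at $x$. Near $h(x)$, the surface $S'=f'^{-1}(\ell)$ is cut out by $n-2$ equations in the Cohen--Macaulay variety $X'$. It has at worst an isolated singularity there, so it is normal.

This surface is homeomorphic to $f^{-1}(\ell)$, which is a manifold near $x$. By Mumford's theorem \cite{Mu}, $S'$ is smooth at $h(x)$, and therefore so is $X'$. If $x$ is regular, then $f'|_{S'}$ is topologically trivial at $h(x)$. Its Milnor number vanishes, so it is a submersion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
The sets $\Sigma'_b=h(\Sigma_b)$ are the images of the $\sigma_b$, so they are holomorphic sections of $f'$. They lie in the locus where $f'$ is a submersion, and their normal bundles have degree $-1$. We can therefore blow them down to smooth points. This gives a normal compact complex space $X^a$, and $h$ descends to a homeomorphism $X\to X^a$.

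The line bundle $\cO(\sum_b\Sigma'_b)\otimes f'^*\cO(1)$ descends to a line bundle $L^a$. Its $n$ obvious sections define a map $f^a$ with $f^a\circ h=f$. Off the base points, $L$ and $L^a$ are both pulled back from $\cO(1)$, so $h^*c_1(L^a)=c_1(L)$.

Let $N\subset X^a$ be an irreducible subvariety of positive dimension. Some linear combination of the $n$ sections vanishes somewhere on $N$, but not identically. This is clear if $f^a$ is nonconstant on $N$. Otherwise $N$ is a component of a fiber, and it passes through a base point by (H2). By Grauert's criterion \cite{Gr}, $L^a$ is ample. The remaining assertions are Proposition \ref{contr} and Lemma \ref{smooth}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The variety $X^a$ is a topological manifold, so its cohomology agrees with its intersection cohomology. The latter has a pure Hodge structure and satisfies hard Lefschetz \cite{Sa}. A resolution of klt singularities does not change the fundamental group \cite{Ta}.
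\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
By Proposition \ref{A2}, the hyperpencil is Lefschetz. Theorem \ref{main2} gives a homeomorphism $h$ onto a smooth projective variety $X^a$.

Let $n=3$, and put $U=X\setminus(B\cup\Crit)$. On $U$, the map $h$ commutes with the submersions $f$ and $f^a$. By Proposition \ref{collapse}(3), it is a diffeomorphism along the fibers, and its fiber derivative is continuous. Smoothing it in the base directions shows that $h|_U$ is isotopic to a diffeomorphism $h_1$ that still commutes with $f$ and $f^a$.

The only obstruction to isotoping a homeomorphism of smooth $6$-manifolds to a diffeomorphism lies in $H^3(X;\Z/2)$, and it is natural under restriction to open sets \cite{KS}. We have just seen that it vanishes on $U$. Since $X\setminus U$ has dimension two, the restriction $H^3(X;\Z/2)\to H^3(U;\Z/2)$ is injective. So $h$ is isotopic to a diffeomorphism.

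Finally, homotopy classes of almost complex structures on an oriented $6$-manifold correspond bijectively to spin$^c$ structures. Homeomorphisms transport spin$^c$ structures in an isotopy invariant way, because $\mathrm{Top}/\mathrm O$ is $2$-connected. On $U$, both $J$ and the pullback by $h_1$ of the complex structure are homotopic to the sum of $f^*TY$ and the oriented vertical plane bundle. So the two spin$^c$ structures agree on $U$. They agree on $X$ because $H^2(X;\Z)\to H^2(U;\Z)$ is injective.
\end{proof}

\section{Further discussion and open problems}\label{s6}
We close with examples showing the limits of the theorems, and with two questions.

\subsection{Examples}\label{sharp}
\emph{The assumption $n\ge3$ is necessary.} Let $N$ be the Kodaira--Thurston manifold, which is symplectic with $b_1=3$. Take a Lefschetz pencil on $N$ whose fiber is dual to an even multiple of an integral symplectic class \cite{Do}. It is pseudoholomorphic for some $J$ that is standard near the base points and critical points; see \cite{Go}. The pullback of $\cO(1)$ extends over the base points to a pseudoholomorphic line bundle $L_N$, and the pencil is then a transverse hyperpencil. But $N$ is not homeomorphic to a projective surface.

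\emph{Iitaka dimension $n-1$ alone is not enough.} On $N\times\C P^{n-2}$, the bundle $L_N\boxtimes\cO(1)$ has Iitaka dimension $n-1$, and $b_1=3$. Here the base locus of the evident linear system has positive dimension.

\emph{The structure $J$ need not be integrable.} Start from an algebraic hyperpencil, and choose coordinates $(y,w)$ near a regular point with $f=y$. Declare $dy_i$ and $dw+\epsilon\,d\bar w$ to be of type $(1,0)$, where $\epsilon$ is a small nonzero function with compact support. The new structure is not integrable, and the $n$ sections remain pseudoholomorphic.

\subsection{Higher corank}
The singularities of $X^a$ lie in the image of the locus where $df$ has corank at least two. Mumford's theorem does not extend to higher dimensions, so Lemma \ref{smooth} says nothing about these points.

\begin{que}
Is $X^a$ always smooth? When it is, is it diffeomorphic to $X$?
\end{que}

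\subsection{Larger base loci}
The example $N\times\C P^{n-2}$ is pulled back from a $4$-manifold. Conjugating the complex structures on the fibers of a smooth algebraic family of curves gives further examples of pseudoholomorphic maps onto a base of dimension $n-1$.

\begin{que}
Is every almost complex manifold of dimension $2n\ge6$ with a line bundle of Iitaka dimension $n-1$ assembled, over a Zariski open subset of the base, from holomorphic families of curves, their conjugates, and families pulled back from $4$-manifolds?
\end{que}

\appendix
\section{Holomorphic charts at critical points}
In this appendix we verify (H3) in the two cases mentioned in the introduction.

\begin{prop}\label{A1}
Let $f$ be a pseudoholomorphic map from $(X,J)$ to a complex manifold. If $J$ is real analytic near $x$, then $f$ is holomorphic in some oriented chart at $x$.
\end{prop}
\begin{proof}
By elliptic regularity, $f$ is real analytic. Extend $f$, and a frame $V_1,\dots,V_n$ of $T^{0,1}X$, holomorphically to a complexification of $X$ near $x$. Then $V_if=0$.

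Let $N$ be a complex submanifold of the complexification with tangent space $T^{1,0}_xX$ at $x$. The map
$$\Phi(z,t)=\exp(t_1V_1)\cdots\exp(t_nV_n)z,\qquad (z,t)\in N\times\C^n,$$
is a local biholomorphism, and $f(\Phi(z,t))=f(z)$. Let $\zeta:X\to N$ be the first component of $\Phi^{-1}$, restricted to $X$. Its differential at $x$ is the projection $T_xX\to T^{1,0}_xX$. So $\zeta$ is an oriented chart, and $f=f|_N\circ\zeta$.
\end{proof}

\begin{prop}\label{A2}
For any smooth $J$, a transverse pseudoholomorphic hyperpencil is Lefschetz.
\end{prop}
\begin{proof}
Near a critical point $x$, write $f=(a,F)$, where $a$ is a submersion to $\C^{n-2}$. Complete $da$ to a $(1,0)$-coframe by forms $\theta_1,\theta_2$, and write
$$dF=\lambda\cdot da+\xi_1\theta_1+\xi_2\theta_2 .$$
Transversality means that $\xi=(\xi_1,\xi_2)$ is a submersion. Let $C=\xi^{-1}(0)$, and let $I$ be the ideal generated by $\xi_1,\xi_2$ in the ring of germs at $x$ of smooth complex valued functions. A function that is flat along $C$ is divisible by $|\xi|^2$. So Borel's lemma identifies the quotient by $I$ with the formal power series in $\bar\xi_1,\bar\xi_2$ whose coefficients are smooth functions on $C$.

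\emph{Step 1: functions holomorphic modulo $I$.} The $(1,1)$ part of $ddF=0$ shows that $\db\lambda$ and $\db\xi_i$ vanish modulo $I$. The $(0,2)$ part is
$$\xi_1(d\theta_1)^{0,2}+\xi_2(d\theta_2)^{0,2}=0,$$
which forces $(d\theta_i)^{0,2}\equiv0$ modulo $I$. Hence $C$ is an almost complex submanifold on which $J$ is integrable. Moreover, $\db$ acts on $(0,*)$-forms modulo $I$, and satisfies $\db^2=0$ there.

Filter this complex by the total degree in the $\bar\xi_i$ and $\db\bar\xi_i$. The associated graded complex is the Dolbeault complex of $C$ tensored with the polynomial de Rham complex in $\bar\xi$, and it is acyclic in positive degree of the filtration. So every holomorphic function on $C$ has a \emph{unique} extension modulo $I$ that is $\db$-closed modulo $I$.

\emph{Step 2: a holomorphic approximation.} Extensions of holomorphic coordinates on $C$, together with $\xi_1,\xi_2$, have differentials spanning the $(1,0)$-forms at $x$. Choose two of these functions, $z=(z_1,z_2)$, so that $(a,z)$ is an oriented chart. In this chart $C$ is a complex submanifold. Holomorphic functions of $(a,z)$ are $\db$-closed modulo $I$. By uniqueness, those vanishing on $C$ lie in $I$. So $I$ is generated by two holomorphic defining equations $\eta_1,\eta_2$ of $C$.

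The restrictions of $F$ and $\lambda$ to $C$ are holomorphic, and $dF=\lambda\cdot da$ along $C$. Choose a holomorphic function $F_0(a,z)$ with $F_0=F$ and $dF_0=\lambda\cdot da$ along $C$, and put $P=F-F_0$. By uniqueness again, $P$, $\partial F_0/\partial z$ and $\partial F_0/\partial a-\lambda$ lie in $I$. Hence $dP\equiv0$ modulo $I$.

Writing $P=\sum\gamma_i\eta_i$ and differentiating gives $\gamma_i\in I$. So $P=\sum\gamma_{ij}\eta_i\eta_j$. After adding a quadratic form in $\eta$ with constant coefficients to $F_0$, we may assume that $\gamma_{ij}(x)=0$.

\emph{Step 3: Moser's argument.} Put $F_t=F_0+tP$. The derivatives of $F$ in $z$ and $\bar z$ generate $I$, and those in $\bar z$ lie in $I^2$. Therefore
$$\frac{\partial F_t}{\partial z}=A_t\eta,\qquad\frac{\partial F_t}{\partial\bar z}=B_t\eta,\qquad P=\gamma\cdot\eta,$$
where the matrix $A_t(x)$ is invertible and independent of $t$, while $B_t(x)=0$ and $\gamma(x)=0$.

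The real linear system $v_tA_t+\bar v_tB_t=-\gamma$ thus has a smooth solution near $x$, with $v_t(x)=0$. The real vector field $v_t\cdot\partial_z+\bar v_t\cdot\partial_{\bar z}$ kills $a$ and sends $F_t$ to $-P$. Its time one flow fixes $x$ and pulls $(a,F)$ back to $(a,F_0)$. This proves (H3).

Finally, $f|_C$ is finite by (H2), so it is an immersion outside a proper analytic subset of $C$. Where it is an immersion, so is $a|_C$, since $dF=\lambda\cdot da$ along $C$. At such a point $d\xi$ is injective on $\ker da$, which means that the fiber has a node. The images of the other points have codimension at least two in $Y$, and a general line misses them. This proves (H4).
\end{proof}

\begin{thebibliography}{BCHM}
\bibitem[Au]{Au} D. Auroux, \emph{Symplectic maps to projective spaces and symplectic invariants}, Turkish J. Math. 25 (2001).
\bibitem[BCHM]{BCHM} C. Birkar, P. Cascini, C. Hacon, J. McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. 23 (2010).
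\bibitem[CZ1]{CZ1} H. Chen, W. Zhang, \emph{Kodaira dimensions of almost complex manifolds I}, arXiv:1808.00885.
\bibitem[CZ2]{CZ2} H. Chen, W. Zhang, \emph{Kodaira dimensions of almost complex manifolds II}, arXiv:2004.12825.
\bibitem[DM]{DM} G. Daskalopoulos, C. Mese, \emph{Rigidity of Teichm\"uller space}, Invent. Math. 224 (2021); arXiv:1502.03367.
\bibitem[dJ]{dJ} A. J. de Jong, \emph{Smoothness, semi-stability and alterations}, Publ. Math. IH\'ES 83 (1996).
\bibitem[Do]{Do} S. K. Donaldson, \emph{Lefschetz pencils on symplectic manifolds}, J. Differential Geom. 53 (1999).
\bibitem[DE]{DE} A. Douady, C. J. Earle, \emph{Conformally natural extension of homeomorphisms of the circle}, Acta Math. 157 (1986).
\bibitem[FM]{FM} B. Farb, D. Margalit, \emph{A primer on mapping class groups}, Princeton Univ. Press, 2012.
\bibitem[Fu]{Fu} O. Fujino, \emph{Basepoint-free theorems: saturation, b-divisors, and canonical bundle formula}, Algebra Number Theory 6 (2012); arXiv:math/0508554.
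\bibitem[FKL]{FKL} M. Fulger, J. Koll\'ar, B. Lehmann, \emph{Volume and Hilbert function of $\mathbb R$-divisors}, Michigan Math. J. 65 (2016); arXiv:1503.02324.
\bibitem[Ga]{Ga} M. P. Gaffney, \emph{A special Stokes's theorem for complete Riemannian manifolds}, Ann. of Math. 60 (1954).
\bibitem[Go]{Go} R. E. Gompf, \emph{Toward a topological characterization of symplectic manifolds}, J. Symplectic Geom. 2 (2004).
\bibitem[Gr]{Gr} H. Grauert, \emph{\"Uber Modifikationen und exzeptionelle analytische Mengen}, Math. Ann. 146 (1962).
\bibitem[HK]{HK} J. H. Hubbard, S. Koch, \emph{An analytic construction of the Deligne--Mumford compactification of the moduli space of curves}, J. Differential Geom. 98 (2014).
\bibitem[KS]{KS} R. Kirby, L. Siebenmann, \emph{Foundational essays on topological manifolds, smoothings, and triangulations}, Princeton Univ. Press, 1977.
\bibitem[Ko]{Ko} S. Kobayashi, \emph{Hyperbolic complex spaces}, Springer, 1998.
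\bibitem[KM]{KM} J. Koll\'ar, S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Univ. Press, 1998.
\bibitem[KoS]{KoS} N. Korevaar, R. Schoen, \emph{Sobolev spaces and harmonic maps for metric space targets}, Comm. Anal. Geom. 1 (1993).
\bibitem[MP]{MP} J. McCarthy, A. Papadopoulos, \emph{Dynamics on Thurston's sphere of projective measured foliations}, Comment. Math. Helv. 64 (1989).
\bibitem[Mu]{Mu} D. Mumford, \emph{The topology of normal singularities of an algebraic surface and a criterion for simplicity}, Publ. Math. IH\'ES 9 (1961).
\bibitem[Sa]{Sa} M. Saito, \emph{Modules de Hodge polarisables}, Publ. RIMS 24 (1988).
\bibitem[ST]{ST} B. Siebert, G. Tian, \emph{On the holomorphicity of genus two Lefschetz fibrations}, Ann. of Math. 161 (2005).
\bibitem[Si]{Si} Y.-T. Siu, \emph{The complex-analyticity of harmonic maps and the strong rigidity of compact K\"ahler manifolds}, Ann. of Math. 112 (1980).
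\bibitem[Sm]{Sm} I. Smith, \emph{Geometric monodromy and the hyperbolic disc}, Q. J. Math. 52 (2001).
\bibitem[Ta]{Ta} S. Takayama, \emph{Local simple connectedness of resolutions of log-terminal singularities}, Internat. J. Math. 14 (2003).
\bibitem[Wo]{Wo} S. A. Wolpert, \emph{Families of Riemann surfaces and Weil--Petersson geometry}, CBMS 113, Amer. Math. Soc., 2010.
\end{thebibliography}
\end{document}
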